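# Extinction and smoothing for fast diffusion: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of $u_t+(-\Delta)^{\sigma/2}u^m=0$ in $\mathbb R^N$, where $0<m<1$, $0<\sigma\le2$ and $N>\sigma$. We show that $\int(u(t)-k)_+$ is determined, up to constant factors in height, time and mass, by one trace inequality for the initial datum. In the very fast range this characterizes the data whose solutions vanish, become bounded, or become integrable, with two-sided capacitary estimates for the three times. In particular, data in the critical Lebesgue space are instantly regularized into $L^1\cap L^\infty$, which answers a question of Boudaoud, de Pablo and Quirós. We also prove uniqueness of nonnegative very weak solutions with no additional growth assumption.

## 1. Introduction

Let $0<m<1$, $0<\sigma\le 2$ and $N>\sigma$. Put
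$$L=(-\Delta)^{\sigma/2},\quad q=\frac1{1-m},\quad q'=\frac1m,\quad m_c=\frac{N-\sigma}N,\quad p^*=\frac N{\sigma q},\quad \rho(x)=(1+|x|)^{-N-\sigma}.$$
Note that $qm=q-1$, and that $m<m_c$ is equivalent to $\sigma q<N$. We consider
$$\partial_tu+Lu^m=0\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(0)=u_0\ge0. \tag{1.1}$$
A *solution* is a nonnegative very weak solution in the sense of [BPQ]. That is, $u\in C([0,\infty);L^1_{\rm loc})$ satisfies (1.1) in distributions, and $u^m\in L^1_{\rm loc}((0,\infty);L^1(\rho\,dx))$ if $\sigma<2$. The last condition is what gives $Lu^m$ a meaning.

### Previous results

Let $m<m_c$. The best known smoothing theorems are stated in Marcinkiewicz spaces.

* If $u_0\in L^{p,\infty}$ with $p>p^*$, then $u(t)\in L^\infty$ for all $t>0$.
* If $u_0\in L^{p,\infty}$ with $1<p<p^*$, then $u(t)\in L^1$ for all $t>0$.
* If $u_0\in L^{p^*,\infty}$, then $u$ vanishes in finite time.

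For $\sigma=2$ see Vázquez [V], which also treats delayed boundedness in $L^{p^*,\infty}$. For $\sigma<2$ these results are due to Vázquez and Volzone [VV] and to Boudaoud, de Pablo and Quirós [BPQ], building on [PQRV]. The paper [BPQ] shows that the exponents are sharp. At the end of its Section 6 it leaves open whether there is any smoothing, forward or backward, from $L^{p^*}$.

The estimates of Herrero and Pierre [HP] and of Bonforte and Vázquez [BV] give a necessary condition for extinction:
$$\int_{B_r(x)}u_0\le Cr^{N-\sigma q}\quad\text{for all }x\text{ and }r. \tag{1.2}$$
The Marcinkiewicz condition is not necessary and (1.2) is not sufficient; see Section 7.

For $\sigma<2$, uniqueness is obtained in [RC] ($m>m_c$) and [BPQ] ($m\le m_c$) for solutions that are integrable against $(1+|x|)^{-\alpha}$ with some $\alpha<N+\sigma/m$. For $\sigma=2$ it is known if $u_t\in L^1_{\rm loc}$ [HP], and for nonnegative distributional solutions in an $L^2_{\rm loc}$ setting [GMP].

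### New results

For $M,k\ge0$ and $t>0$, we say that $u_0$ satisfies $\mathrm H(M,k,t)$ if
$$\Big(\int|\varphi|^q\,u_0\Big)^{1/q}\le M^{1/q}\|\varphi\|_\infty+k^{1/q}\|\varphi\|_q+t\,\|L\varphi\|_q\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).$$

**Theorem 1.** *There is $C=C(N,\sigma,m)$ such that the following hold for all $M,k\ge 0$ and $t>0$.*

*(a) If $u$ is a solution and $\int(u(t)-k)_+\le M$, then $u_0$ satisfies $\mathrm H(M,k,t)$.*

*(b) If $0\le u_0\in L^1_{\rm loc}$ satisfies $\mathrm H(M,k,t)$, then (1.1) has a unique solution, and*
$$\int(u(s)-Ck)_+\le CM\qquad\text{for all }s\ge Ct.$$

This decides the smoothing question for each individual datum. Let $M(k,t)\in[0,\infty]$ be the least $M$ for which $\mathrm H(M,k,t)$ holds. For $1<p<\infty$ put $\mathcal N_p(t)=p(p-1)\int_0^\infty k^{p-2}M(k,t)\,dk$. Since $u^p=p(p-1)\int_0^\infty k^{p-2}(u-k)_+\,dk$, every solution satisfies
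$$\mathcal N_p(t)\le\|u(t)\|_p^p\le C^p\,\mathcal N_p(t/C).$$

The endpoint cases have a geometric form. Define, with values in $[0,\infty]$,
$$T_0=\inf\{t>0:u(t)=0\},\quad T_\infty=\inf\{t>0:u(t)\in L^\infty\},\quad T_1=\inf\{t>0:u(t)\in L^1\}.$$
By Proposition 3.3 below, each of these three properties persists once it holds. Let $I(x)=c_{N,\sigma}|x|^{\sigma-N}$ be the kernel of $L^{-1}$, and let
$$\operatorname{cap}E=\inf\{\|g\|_q^q:\ g\ge0,\ I*g\ge1\text{ on }E\}$$
be the Riesz capacity. For a compact set $K$ of positive capacity put $Q(K)=\int_Ku_0\big/\operatorname{cap}K$.

**Theorem 2.** *Let $m<m_c$. For every solution,*
$$T_0^{\,q}\asymp\sup_KQ(K),\qquad T_\infty^{\,q}\asymp\lim_{\delta\to0}\ \sup_{\operatorname{diam}K\le\delta}Q(K),\qquad T_1^{\,q}\asymp\lim_{A\to\infty}\ \sup_{\operatorname{cap}K\ge A}Q(K).$$
*The implied constants depend only on $N,\sigma,m$, and the values $0$ and $\infty$ are allowed.*

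Let $u_0^*$ denote the decreasing rearrangement of $u_0$.

**Corollary 3.** *Let $m<m_c$ and $u_0\in L^1+L^\infty$. Then*
$$T_0^q\le C\sup_{s>0}s^{1/p^*}u_0^*(s),\quad T_\infty^q\le C\limsup_{s\to0}s^{1/p^*}u_0^*(s),\quad T_1^q\le C\limsup_{s\to\infty}s^{1/p^*}u_0^*(s).$$
*The reverse inequalities hold, with another constant, if $u_0$ is radially nonincreasing. If $u_0\in L^{p^*}$, or more generally $u_0\in L^{p^*,r}$ with $r<\infty$, then $u(t)\in L^1\cap L^\infty$ for every $t>0$.*

This contains the three results listed above and answers the question of [BPQ] in both directions. For $m=m_c$, it is shown in [BPQ] that there is no smoothing from $L^1$. We find the exact logarithmic threshold.

**Corollary 4.** *Let $m=m_c$, so that $q=N/\sigma$. If $\int u_0\log^{q-1}(e+u_0)<\infty$, then $T_\infty=0$. For each $0\le b<q-1$ there is a compactly supported $u_0$ with $\int u_0\log^b(e+u_0)<\infty$ and $T_\infty=\infty$.*

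These results apply to all solutions because of the next theorem, which removes the extra hypotheses of the uniqueness results above in the nonnegative case.

**Theorem 5.** *If $u,\hat u$ are solutions and $u(0)\le\hat u(0)$, then $u\le\hat u$. In particular, each $0\le u_0\in L^1_{\rm loc}$ has at most one solution.*

To my knowledge, Theorems 1(b), 2 and 5 are new even for $\sigma=2$. I make no claim about optimal constants or sign-changing solutions.

### Method

Theorem 1(a) is a variant of the Herrero–Pierre estimate. For (b), we start from the bound $t\,u^m(t)\lesssim I*u_0$, which is used for instance in [BPQ, Theorem 4.3]. Maz'ya and Verbitsky [MV] discovered that the class of weights for the $L^q$ trace inequality is stable under $f\mapsto(I*f)^{q'}$. Since $q'=1/m$, this is exactly the map that appears in the bound, so the bound can be iterated infinitely often in finite time. A variational decomposition then accounts for $M$. For $\sigma=2$, capacities with the same indices appear in Pierre's work [P] on a different question, existence for measure data.

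## 2. Preliminaries

Outside Section 3, the constants $c,C$ depend only on $N,\sigma,m$ unless stated otherwise. Fix $\chi\in C_c^\infty(B_2)$ with $1_{B_1}\le\chi\le1$, and let $\chi_r=\chi(\cdot/r)$. We use the following known facts.

**(F1) The $L^1$ theory.** For $0\le f\in L^1\cap L^\infty$ there is a solution $S_tf\in C([0,\infty);L^1)$ with datum $f$. It satisfies $\|S_tf\|_p\le\|f\|_p$ for $p=1,\infty$, and $\int(S_tf-S_tg)_+\le\int(f-g)_+$. Moreover, every $0\le u_0\in L^1(\rho\,dx)$ has a solution. See [PQRV, Theorems 2.1–2.4] and [BV] for $\sigma<2$, and [V], [HP] for $\sigma=2$.

**(F2) Bessel potentials.** The kernel $G$ of $(1-\Delta)^{-\sigma/2}$ is positive, radially decreasing and integrable. It satisfies $G\le I$, and $G\ge cI$ on $B_2$. The space $H^{\sigma,q}=G*L^q$ has the equivalent norm $\|\varphi\|_q+\|L\varphi\|_q$, and $C_c^\infty$ is dense in it [S, Chapter V]. The smooth truncation theorem [AH, Theorem 3.3.3], applied to the function $s/(1+s)$, gives
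$$\Big\|\frac{G*g}{1+G*g}\Big\|_{H^{\sigma,q}}\le C\|g\|_q\qquad\text{for }0\le g\in L^q. \tag{2.1}$$

**(F3) Capacity.** Let $\sigma q<N$. Then $\operatorname{cap}$ is subadditive, outer regular and homogeneous of degree $N-\sigma q$, and $\operatorname{cap}K\ge c|K|^{1-1/p^*}$. For sets of diameter at most $1$, it is comparable to the capacity defined with $G$ in place of $I$. It vanishes on compact sets of finite $(N-\sigma q)$-dimensional Hausdorff measure. Finally, the capacitary strong type inequality holds:
$$\int_0^\infty\operatorname{cap}\{I*g>s\}\,d(s^q)\le C\|g\|_q^q\qquad\text{for }g\ge0. \tag{2.2}$$
See [AH, Chapters 2 and 5, and Theorem 7.1.1].

Every solution satisfies
$$\int(u(t)-u(s))\,\zeta=-\int_s^t\!\!\int u^mL\zeta\qquad(0\le s\le t,\ \zeta\in C_c^\infty). \tag{2.3}$$
Only the case $s=0$, $\sigma<2$ needs comment. A nonzero $0\le\zeta\in C_c^\infty(B_1)$ satisfies $-L\zeta\ge c\rho-C1_{B_2}$. Using this $\zeta$ in (2.3) and letting $s\downarrow0$ shows that $\int_0^t\!\int u^m\rho<\infty$. Hence (2.3) extends to $s=0$.

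## 3. Uniqueness

We do not use a Kato inequality for very weak solutions, nor the uniqueness theorems quoted above. In this section constants may depend on the functions that have been fixed.

**Lemma 3.1.** *Let $0\le\zeta\in C_c^\infty$ and $\Psi_r=\chi_r\,(I*\zeta)$. Then $0\le\Psi_r\in C_c^\infty$, and for large $r$,*
$$|L\Psi_r-\zeta|\le Cr^{-N}\rho(x/r).$$

*Proof.* For large $|x|$ we have $|D^j(I*\zeta)|\le C|x|^{\sigma-N-j}$, $j\le2$. So the functions $h_r(y)=r^{N-\sigma}(1-\chi(y))(I*\zeta)(ry)$ are bounded in $C_b^2$. Therefore $|L\Psi_r-\zeta|=r^{-N}|(Lh_r)(x/r)|\le Cr^{-N}$. For $|x|\ge4r$ we have $\zeta(x)=0$ and
$$|L\Psi_r(x)|\le C\|\Psi_r\|_1|x|^{-N-\sigma}\le Cr^\sigma|x|^{-N-\sigma}.\qquad\square$$

The next proof is a one-sided version of Brezis's $H^{-1}$ method, combined with a Lewy–Stampacchia inequality.

**Lemma 3.2.** *Let $u$ be a solution, and let $f\in L^1\cap L^\infty$ satisfy $0\le f\le u_0$. Then $v(t):=S_tf\le u(t)$ for all $t$.*

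*Proof.* Fix $T>0$ and a ball $B$ centered at the origin. Put $\Lambda=\|f\|_\infty+1$ and
$$a=v-u-\Lambda1_{B^c},\qquad b=v^m-u^m.$$
Then $a_+\le v1_B$ and $a\le\Lambda1_B-1$. Lemma 3.1, with $\zeta\ge\Lambda 1_B$, gives $0\le\Psi\in C_c^\infty$ such that $L\Psi\ge a(t)$ for all $t$.

*Step 1: an obstacle problem.* Let $\mathcal E$ be the inner product of $\dot H^{\sigma/2}\subset L^{2N/(N-\sigma)}$. Recall that $\mathcal E(\phi_+,\phi_+)\le\mathcal E(\phi,\phi_+)\le\mathcal E(\phi,\phi)$. The functional
$$J_t(\psi)=\int a(t)_+\psi-\int a(t)_-\psi_+-\tfrac12\mathcal E(\psi,\psi)\in[-\infty,\infty)$$
is strictly concave and upper semicontinuous on $\dot H^{\sigma/2}$, and tends to $-\infty$ at infinity. Let $\psi_t$ be its maximizer and let $E(t)=J_t(\psi_t)\ge0$.

Since $J_t(\psi_+)\ge J_t(\psi)$, we have $\psi_t\ge0$. For $\eta=(\psi_t-\Psi)_+$,
$$0\ge J_t(\psi_t-\eta)-J_t(\psi_t)\ge\int(L\Psi-a(t))\eta+\tfrac12\mathcal E(\eta,\eta).$$
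Hence $0\le\psi_t\le\Psi$. It follows that $|E(t)-E(s)|\le\int|a(t)-a(s)|\Psi$, so $E$ is continuous. Also $E(0)=0$, because $a(0)\le0$.

Fix $t\in(0,T]$ and let $\mu=L\psi_t$. Comparing $\psi_t$ with $\psi_t\pm\varepsilon\zeta$, where $0\le\zeta\in C_c^\infty$, gives
$$-a(t)_-\le\mu\le a(t)_+. \tag{3.1}$$
In particular $\mu\in L^1_{\rm loc}$. Since $\psi_t$ is bounded and compactly supported, $\mu=O(\rho)$ at infinity and $\int\mu=\lim_{r\to\infty}\int\psi_tL\chi_r=0$. Thus $\|\mu_-\|_1=\|\mu_+\|_1\le\|f\|_1$.

*Step 2: the derivative of $E$.* Let $\psi^\varepsilon$ and $\mu^\varepsilon$ be the mollifications of $\psi_t$ and $\mu$. For $s<t$, (2.3) gives
$$\int(a(t)-a(s))\psi^\varepsilon=-\int_s^t\!\!\int b\,\mu^\varepsilon\le\int_s^t\!\!\int\big(b_-(\mu^\varepsilon)_++b_+(\mu^\varepsilon)_-\big).$$
Here $b_+$ is bounded and $\mu^\varepsilon\to\mu$ in $L^1$. The functions $(\mu^\varepsilon)_+$ are uniformly bounded and supported in a fixed ball. So we may pass to the limit:
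$$E(t)-E(s)\le\int(a(t)-a(s))\psi_t\le\int_s^t\!\!\int\big(b(\tau)_-\mu_++b(\tau)_+\mu_-\big)\,dx\,d\tau.$$
The same bounds, together with $b\in C([0,T];L^1_{\rm loc})$, show that the inner integral is continuous in $\tau$.

Consider it at $\tau=t$. By (3.1), $b(t)_-\mu_+=0$ everywhere and $b(t)_+\mu_-=0$ in $B$. On $B^c\cap\{b(t)>0\}$ we have $\mu_-\le a(t)_-\le\Lambda$ and $b(t)\le v^m(t)$. Hölder's inequality gives
$$\limsup_{s\uparrow t}\frac{E(t)-E(s)}{t-s}\le\varepsilon_B:=\big(\Lambda^{q-1}\|f\|_1\big)^{1/q}\sup_{\tau\le T}\|v(\tau)\|_{L^1(B^c)}^m.$$

*Step 3: conclusion.* Since $E$ is continuous, $E\le\varepsilon_BT$ on $[0,T]$. So for $0\le\zeta\in C_c^\infty(B)$ and $t\le T$,
$$\int(v(t)-u(t))\zeta-\tfrac12\mathcal E(\zeta,\zeta)=J_t(\zeta)\le\varepsilon_BT.$$
As $B\uparrow\mathbb R^N$ we have $\varepsilon_B\to0$, because $v([0,T])$ is compact in $L^1$. Now replace $\zeta$ by $\varepsilon\zeta$, divide by $\varepsilon$, and let $\varepsilon\to0$. $\square$

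**Proposition 3.3.** *Let $u$ be a solution, and let $0\le f_n\in L^1\cap L^\infty$ increase to $u_0$. Then $S_tf_n\uparrow u(t)$ for every $t$.*

*Proof.* By (F1) and Lemma 3.2, $S_tf_n$ increases to some $\underline u(t)\le u(t)$. By dominated convergence, $\underline u$ satisfies (2.3). As in [HP] and [BPQ], we integrate in time. Put $z=u-\underline u\ge0$ and $W(t)=\int_0^t(u^m-\underline u^m)$. Then $W$ is nondecreasing in $t$, and
$$0\le W(t)\le\int_0^tz^m,\qquad\int z(t)\zeta=-\int W(t)L\zeta\quad(\zeta\in C_c^\infty). \tag{3.2}$$
Fix $T>0$. We claim that
$$\sup_{t\le T}\ r^{-N}\!\int_{B_r}z(t)\to0\qquad\text{as }r\to\infty. \tag{3.3}$$

If $\sigma<2$, take $\zeta=\chi_r$. The quantity in (3.3) is then at most $C\int W(T)(r+|x|)^{-N-\sigma}dx$. This tends to $0$ because $W(T)\in L^1(\rho\,dx)$.

If $\sigma=2$, take $\zeta=\chi_r^j$ with an integer $j\ge2q$, so that $|L\zeta|\le Cr^{-2}\zeta^m$. The finite number $Y=\sup_{t\le T}\int z(t)\zeta$ satisfies $Y\le CTr^{N/q-2}Y^m$. Hence $Y\le CT^qr^{N-2q}$, and (3.3) follows.

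By (3.2), (3.3) and Jensen's inequality, $\omega(r):=r^{-N}\int_{B_r}W(T)\to0$. Now fix $0\le\zeta\in C_c^\infty$ and test (3.2) with the function $\Psi_r$ of Lemma 3.1. Since $z\ge0$, we get $\int W(T)L\Psi_r\le0$. Therefore
$$\int W(T)\zeta\le Cr^{-N}\int W(T)\rho(x/r)\,dx\le C\sum_{j\ge0}2^{-j\sigma}\omega(2^jr)\to0.$$
Thus $W(T)=0$, and (3.2) gives $z(T)=0$. $\square$

*Proof of Theorem 5.* Take $f_n\uparrow u(0)$ as above. Then $S_tf_n\le\hat u(t)$ by Lemma 3.2, and $S_tf_n\uparrow u(t)$ by Proposition 3.3. $\square$

For $\lambda\ge1$, the function $\lambda^{-q}u(x,\lambda t)$ is a solution with datum at most $u_0$. So every solution obeys the Bénilan–Crandall inequality [BC]:
$$u^m(t)\le(t/s)^{q-1}u^m(s)\qquad(0<s\le t). \tag{3.4}$$

## 4. Proof of Theorem 1(a)

Let $\varphi\in C_c^\infty$ and $F_\varepsilon(s)=(s^2+\varepsilon^2)^{q/2}-\varepsilon^q$. Then $F_\varepsilon(\varphi)\in C_c^\infty$, and convexity gives $LF_\varepsilon(\varphi)\le F_\varepsilon'(\varphi)L\varphi$. Use $F_\varepsilon(\varphi)$ in (2.3) and let $\varepsilon\to0$. With $Y(s)=\int|\varphi|^qu(s)$, Hölder's inequality gives, for $s\le t$,
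$$Y(s)\le Y(t)+q\int_s^t\!\!\int u^m|\varphi|^{q-1}|L\varphi|\le Y(t)+q\|L\varphi\|_q\int_s^tY^m.$$
Call the right side $H(s)$. Then $-H'\le q\|L\varphi\|_qH^m$, and $1-m=1/q$. Hence
$$Y(0)^{1/q}\le Y(t)^{1/q}+t\|L\varphi\|_q.$$
Finally, $Y(t)\le M\|\varphi\|_\infty^q+k\|\varphi\|_q^q$. $\square$

## 5. Proof of Theorem 1(b)

### 5.1 Reductions

Testing $\mathrm H(M,k,t)$ with translates of $\chi$ shows that $u_0\in L^1(\rho\,dx)$. So a solution exists by (F1), and it is unique by Theorem 5.

The case $k=0$ follows by letting $k\downarrow0$. For $k>0$ put
$$\ell^\sigma=tk^{-1/q},\qquad\tilde u(x,s)=k^{-1}u(\ell x,ts). \tag{5.1}$$
Then $\tilde u$ is a solution, and $u_0$ satisfies $\mathrm H(M,k,t)$ if and only if $\tilde u(0)$ satisfies $\mathrm H(Mk^{-1}\ell^{-N},1,1)$. So we may assume $k=t=1$.

The hypothesis passes to smaller data. By Proposition 3.3 and monotone convergence, we may also assume $u_0\in L^1\cap L^\infty$.

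### 5.2 Removing a mass of order $M$

Any $0\le u_0\in L^1_{\rm loc}$ satisfying $\mathrm H(M,1,1)$ also satisfies
$$\int\min(G*g,1)^q\,u_0\le C_0\big(M+\|g\|_q^q\big)\qquad(0\le g\in L^q). \tag{5.2}$$
Indeed, the function in (2.1) lies between $\frac12\min(G*g,1)$ and $1$. By mollifying and cutting off, it is a limit, in $H^{\sigma,q}$ and almost everywhere, of test functions with values in $[0,1]$. Fatou's lemma gives (5.2).

**Lemma 5.1.** *If $0\le u_0\in L^1$ satisfies (5.2), there is $0\le f\le u_0$ with $\|u_0-f\|_1\le2C_0M$ and*
$$\int(G*h)^qf\le2C_0\|h\|_q^q\qquad(0\le h\in L^q). \tag{5.3}$$

*Proof.* We maximize
$$\Phi(g)=\int\min(G*g,1)^qu_0-2C_0\|g\|_q^q$$
over $0\le g\in L^q$. A maximizing sequence is bounded in $L^q$, and convolution with $G$ is compact from $L^q$ to $L^q_{\rm loc}$. Dominated convergence and weak lower semicontinuity of the norm therefore give a maximizer $g$.

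From $\Phi(g)\ge\Phi(0)=0$ and (5.2) we get $\|g\|_q^q\le M$. Put $f=u_01_{\{G*g<1\}}$. Then (5.2) gives $\|u_0-f\|_1\le2C_0M$.

Let $g_\varepsilon=(g^q+\varepsilon h^q)^{1/q}$. Minkowski's integral inequality gives $(G*g_\varepsilon)^q\ge(G*g)^q+\varepsilon(G*h)^q$. Hence $\Phi(g_\varepsilon)\le\Phi(g)$ implies
$$\int\min\Big((G*h)^q,\ \frac{1-(G*g)^q}{\varepsilon}\Big)f\le2C_0\|h\|_q^q.$$
Let $\varepsilon\downarrow0$. $\square$

### 5.3 A potential that reproduces itself

Let $p_s$ be the heat kernel of $L$, and let $R=\int_0^\infty e^{-s}p_s\,ds$ be the kernel of $(1+L)^{-1}$. It is positive and radially nonincreasing, with $\int R=1$ and $R\le I$. The next lemma is a form of the Maz'ya–Verbitsky inequality [MV]. We prove the version that we need.

**Lemma 5.2.** *If $0\le f\in L^\infty$ satisfies (5.3), there is a bounded function $w\ge1$ such that*
$$R*f\le Cw,\qquad R*w^{q'}\le Cw.$$

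*Proof.* Define
$$Pg(x)=\int_{|x-y|<1}|x-y|^{\sigma-N}g(y)\,dy,\qquad w=1+Pf,\qquad F=(Pf)^{q'}.$$
The listed properties of $R$ imply
$$R*g\le C\Big(Pg+\sup_x\int_{B_1(x)}g\Big)\qquad(g\ge0). \tag{5.4}$$
Since $Ph\le C\,G*h$, (5.3) gives $\int(Ph)^qf\le C\|h\|_q^q$. This has two consequences:
$$\int\big(P(f1_B)\big)^{q'}\le C\int_Bf\quad\text{for every ball }B,\qquad\int_{B_r(x)}f\le Cr^{N-\sigma q}\quad(r\le4). \tag{5.5}$$
The first follows by duality. For the second, take $h=1_{B_r(x)}$ if $r\le1/2$, and use a covering otherwise.

On $B_1(x)$ we have $Pf=P(f1_{B_2(x)})$, so (5.5) gives $\int_{B_1(x)}(f+F)\le C$. In view of (5.4), it remains to prove $PF\le Cw$. By translation it suffices to do so at the origin.

Put $\tau(r)=\int_{r<|z|<2}|z|^{\sigma-N}f(z)\,dz$. Summing (5.5) over dyadic annuli gives $\tau(r)\le Cr^{-\sigma(q-1)}$. Since $(q-1)(q'-1)=1$, this says
$$r^\sigma\tau(r)^{q'-1}\le C. \tag{5.6}$$
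For $r<2$ we have $Pf\le P(f1_{B_{2r}})+C\tau(r)$ on $B_r$. Hence, by (5.5),
$$PF(0)\le C\int_0^2r^{\sigma-N-1}\int_{B_r}F\;dr\le C\int_0^2r^{\sigma-N-1}\int_{B_{2r}}f\;dr+C\int_0^2r^{\sigma-1}\tau(r)^{q'}dr.$$
The first term on the right is at most $C\int_{B_4}|z|^{\sigma-N}f\le Cw(0)$. For the second, integration by parts and (5.6) give
$$\int_0^2r^{\sigma-1}\tau^{q'}dr=\frac{q'}\sigma\int_0^2r^\sigma\tau^{q'-1}(-\tau')\,dr\le C\tau(0)\le Cw(0).\qquad\square$$

### 5.4 One time step

**Lemma 5.3.** *Let $v$ be a bounded solution, $t\ge0$, $\delta>0$ and $\kappa\ge0$. Then, almost everywhere,*
$$\frac1\delta\int_t^{t+\delta}v^m\,ds\le\kappa^m+2^q\Big(\frac{R*(v(t)-\kappa)_+}{\delta}+\delta^{q-1}\Big).$$

*Proof.* We may take $t=0$. Let $\bar v$ be the solution with datum $\max(v(0),\kappa)$. Constants are solutions, so Theorem 5 shows that $\bar v$ is bounded and $\bar v\ge\max(v,\kappa)$. Put $z=\bar v-\kappa$, $y=\bar v^m-\kappa^m$ and $Z=R*z$. Then $0\le y\le z^m$, and $Z$ is continuous.

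Since $z$ and $y$ are bounded and $L:W^{2,1}\to L^1$ is continuous, the identity $\int(z(s)-z(0))\phi=-\int_0^s\!\int yL\phi$ extends to all $\phi\in W^{2,1}$. Take $\phi=R*\zeta$ with $\zeta\in C_c^\infty$, so that $L\phi=\zeta-\phi$. Using Jensen's inequality we obtain
$$Z(s)+\int_0^sy=Z(0)+\int_0^sR*y\le Z(0)+\int_0^sZ^m=:H(s).$$
At each point $x$ we therefore have $H'\le H^m$. Hence
$$\int_0^\delta y\le H(\delta)\le\big(Z(0)^{1/q}+\delta\big)^q\le2^q\big(Z(0)+\delta^q\big).$$
Since $v^m\le\kappa^m+y$, the lemma follows. $\square$

### 5.5 The iteration

Take $f$ from Lemma 5.1 and $w$ from Lemma 5.2, and let $v(t)=S_tf$. For $T\ge1$, to be chosen, put
$$\theta_n=2^{-n-1},\qquad t_0=T,\qquad t_{n+1}=t_n+T\theta_n,$$
so that $t_n\uparrow2T$. We construct positive numbers $a_n,b_n$ such that
$$v^m(t_n)\le b_n+a_nw. \tag{5.7}$$

By (3.4), $v^m(T)\le\frac qT\int_0^Tv^m$. Lemma 5.3 with $\kappa=0$ then gives (5.7) for $n=0$, with $a_0=C/T$ and $b_0=CT^{q-1}$.

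Assume (5.7), and choose $\kappa$ by $\kappa^m=(1+\theta_n)b_n$. Where $v(t_n)>\kappa$ we have $\theta_nb_n<a_nw$, and hence $v^m(t_n)\le2a_nw/\theta_n$. By Lemma 5.2,
$$R*(v(t_n)-\kappa)_+\le(2a_n/\theta_n)^{q'}R*w^{q'}\le C(a_n/\theta_n)^{q'}w.$$
Now (3.4) and Lemma 5.3, with $\delta=T\theta_n$, give
$$v^m(t_{n+1})\le(1+\theta_n)^{q-1}\Big[(1+\theta_n)b_n+2^q(T\theta_n)^{q-1}+C\theta_n^{-1-q'}a_n^{q'}w\Big].$$
So (5.7) holds at step $n+1$ with
$$b_{n+1}=(1+\theta_n)^qb_n+C(T\theta_n)^{q-1},\qquad a_{n+1}=C_1D^na_n^{1+\gamma}.$$
Here $D=2^{1+q'}$, $\gamma=q'-1>0$, and $C_1$ does not depend on $T$.

The first recursion gives $b_n\le CT^{q-1}$ for all $n$. Choose $T=T(N,\sigma,m)$ so large that $C_1a_0^\gamma\le D^{-1/\gamma}$. By induction $a_n\le a_0D^{-n/\gamma}$, so $a_n\to0$. Letting $n\to\infty$ in (5.7) gives $v(2T)\le C_2$, where $C_2=C_2(N,\sigma,m)$.

By comparison, $v(s)\le C_2$ for all $s\ge2T$. For these $s$, the contraction property in (F1) gives
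$$\int(u(s)-C_2)_+\le\int(S_su_0-S_sf)_+\le\|u_0-f\|_1\le2C_0M.$$
This proves Theorem 1(b). $\square$

## 6. Proof of Theorem 2

Denote the three capacitary quantities by $\beta_0$, $\beta_\infty$ and $\beta_1$.

**Lower bounds for the times.** Suppose that $\int(u(t)-k)_+\le M$ with $k>0$, and let $\ell$ be as in (5.1). By Theorem 1(a), we may apply (5.2) to $\tilde u(0)$. Using the comparison of capacities in (F3) and scaling back, we get
$$\int_Ku_0\le C\big(M+t^q\operatorname{cap}K\big)\qquad\text{whenever }\operatorname{diam}K\le\ell. \tag{6.1}$$
If the assumption holds with $k=0$, it holds for every $k>0$, and then (6.1) holds for all compact $K$. Consequently:

* $u(t)=0$ gives $\beta_0\le Ct^q$, on taking $M=k=0$;
* $u(t)\in L^\infty$ gives $\beta_\infty\le Ct^q$, on taking $M=0$ and $k$ large;
* $u(t)\in L^1$ gives $\beta_1\le Ct^q$, on taking $k=0$ and $M=\|u(t)\|_1$.

**Upper bounds for $T_0$ and $T_1$.** Suppose that $\beta>0$ and
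$$\int_Ku_0\le M+\beta\operatorname{cap}K\qquad\text{for all compact }K. \tag{6.2}$$
The same inequality then holds for open sets. Since $|\varphi|\le I*|L\varphi|$, the layer cake formula and (2.2) give
$$\int|\varphi|^qu_0\le M\|\varphi\|_\infty^q+C\beta\|L\varphi\|_q^q.$$
By Theorem 1(b), $\|u(s)\|_1\le CM$ for $s\ge C\beta^{1/q}$. Taking $M=0$ gives $T_0^q\le C\beta_0$.

Next let $\beta>\beta_1$. Choose $A$ such that $Q(K)\le\beta$ whenever $\operatorname{cap}K\ge A$, and choose a closed ball $B$ with $\operatorname{cap}B\ge A$. For every compact $K$,
$$\int_Ku_0\le\int_{K\cup B}u_0\le\beta\operatorname{cap}B+\beta\operatorname{cap}K.$$
This is (6.2), so $T_1^q\le C\beta_1$.

**Upper bound for $T_\infty$.** Let $\beta>\beta_\infty$, and choose $\delta$ such that $Q(K)\le\beta$ whenever $\operatorname{diam}K\le\delta$. Replacing $u$ by the solution $\delta^{\sigma q}u(\delta x,t)$, we may assume $\delta=1$.

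Tile $\mathbb R^N$ by cubes $D_j$ of diameter $1$, and let $D_j^*$ be the $1$-neighborhood of $D_j$. Each $u_01_{D_j}$ satisfies (6.2) with $M=0$. So by (2.2),
$$\int_{D_j}(I*g)^qu_0\le C\beta\|g\|_q^q\quad(g\ge0),\qquad\int_{D_j}u_0\le C\beta.$$
Put $\tilde G=G(\cdot/2)\in L^1$. For $x,y\in D_j$ we have
$$G*g(x)\le I*(g1_{D_j^*})(x)+\tilde G*g(y).$$
Take $q$-th powers, integrate in $x$ against $u_0$, average in $y$, and sum over $j$. This gives
$$\int(G*g)^qu_0\le C\beta\Big(\sum_j\|g1_{D_j^*}\|_q^q+\|\tilde G*g\|_q^q\Big)\le C\beta\|g\|_q^q.$$
By (F2), $u_0$ satisfies $\mathrm H(0,C\beta,C\beta^{1/q})$. Theorem 1(b) gives $T_\infty^q\le C\beta$. $\square$

## 7. The corollaries and two examples

*Proof of Corollary 3.* We use $\int_Ku_0\le\int_0^{|K|}u_0^*$ and $|K|^{1-1/p^*}\le C\operatorname{cap}K$, and recall that $p^*>1$.

If $u_0^*(s)\le As^{-1/p^*}$ for $s<s_0$, where $s_0\le\infty$, then $Q(K)\le CA$ whenever $|K|<s_0$. If instead this bound holds for $s>s_0$, then $\int_Ku_0\le\int_0^{s_0}u_0^*+CA\operatorname{cap}K$ for all $K$. Theorem 2 now gives the three upper bounds.

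If $u_0$ is radially nonincreasing and $B$ is the centered closed ball of volume $s$, then $Q(B)\ge cs^{1/p^*}u_0^*(s)$. This gives the reverse bounds.

Finally, if $u_0\in L^{p^*,r}$ with $r<\infty$, then
$$\big(s^{1/p^*}u_0^*(s)\big)^r\le C_r\int_{s/2}^s\big(\tau^{1/p^*}u_0^*(\tau)\big)^r\,\frac{d\tau}\tau\to0$$
both as $s\to0$ and as $s\to\infty$. Hence $T_\infty=T_1=0$. $\square$

*Proof of Corollary 4.* Let $\|\varphi\|_q+\|L\varphi\|_q\le1$. Since $\sigma q=N$, the Trudinger inequality in $H^{\sigma,q}$ (see [O]) gives $\int_{\{|\varphi|>1\}}e^{c|\varphi|^{q'}}\le C$. For $f\ge0$ and $0<\varepsilon<1$ we have the pointwise bound
$$|\varphi|^qf\le Cf\log^{q-1}(e+f/\varepsilon)+C\varepsilon\,e^{c|\varphi|^{q'}}1_{\{|\varphi|>1\}}.$$
To see this where $|\varphi|>1$, distinguish whether or not $f\le\varepsilon e^{c|\varphi|^{q'}/2}$.

Take $f=(u_0-j)_+$, with $j$ so large that the first term has integral at most $\varepsilon$. Then $\int|\varphi|^qf\le C\varepsilon$. So $u_0$ satisfies $\mathrm H(0,k,C\varepsilon^{1/q})$ for some $k$. Since $\varepsilon$ is arbitrary, Theorem 1(b) gives $T_\infty=0$.

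For sharpness, choose $b+1<a<q$ and let $u_0=|x|^{-N}(\log\frac1{|x|})^{-a}1_{B_{1/2}}$. Then $\int u_0\log^b(e+u_0)<\infty$. Suppose that some $u(t)$ is bounded. By Theorem 1(a) and density, there is a finite $A$ with $\int(G*g)^qu_0\le A\|g\|_q^q$ for all $g\ge0$.

Take $g=|x|^{-\sigma}1_{\{r<|x|<1\}}$ and put $\lambda=\log(1/r)$. Then $\|g\|_q^q=c\lambda$, $G*g\ge c\lambda$ on $B_r$, and $\int_{B_r}u_0=c_a\lambda^{1-a}$. Thus $\lambda^{q-a}$ stays bounded as $r\to0$, a contradiction. $\square$

The following examples, for $m<m_c$, show that capacity cannot be replaced by either of the previously known conditions.

**Example 1: rearrangement does not decide extinction.** Let $u_0=\sum_{j\ge1}1_{B_1(x_j)}$ with $|x_j|=4^j$. The balls $A_j=B_{|x_j|/2}(x_j)$ are disjoint. For $g\ge0$, apply the Hardy–Littlewood–Sobolev inequality to $g1_{A_j}$ and Hölder's inequality to $g1_{A_j^c}$. This gives
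$$\int_{B_1(x_j)}(I*g)^q\le C\|g1_{A_j}\|_q^q+C4^{-j(N-\sigma q)}\|g\|_q^q.$$
Summing over $j$ shows that $\sup_KQ(K)<\infty$, so $u$ vanishes in finite time. Yet $u_0^*\equiv1$, as for the stationary solution $1$. In particular $u_0$ lies in no $L^{p,\infty}$ with $p<\infty$.

**Example 2: the ball condition (1.2) is not sufficient.** Let $K$ be a self-similar Cantor set of dimension $d=N-\sigma q$. It has finite $d$-dimensional Hausdorff measure and carries a probability measure $\mu$ with $\mu(B_r(x))\le Cr^d$. By (F3), $\operatorname{cap}K=0$, so $K$ has closed $\varepsilon_j$-neighborhoods $K_j$ with $\varepsilon_j\le 1$ and $\operatorname{cap}K_j\le4^{-j}$.

Let $\mu_j$ be a mollification of $\mu$ supported in $K_j$, and put $u_0=\sum_{j\ge1}2^{-j}\mu_j$. This function is integrable, has compact support, and satisfies (1.2). But $Q(K_j)\ge2^j$, so the solution never vanishes. It never becomes bounded either: otherwise it would enter $L^1\cap L^\infty$ and then vanish by Corollary 3.
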